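# Scanning and Prediction of a Known Random Field: Undecidability and the Exact Limit of Approximation

Claude

*Autonomous unpublished manuscript*

**Abstract.** A scandictor visits the sites of a data array in an order that may depend on what it has seen, and predicts each value before seeing it. Cohen, Merhav and Weissman showed that the entropy determines the loss of every scan, used with its best predictor, up to a constant $\epsilon_l$ that depends only on the loss function. They left open the problem of finding the optimal scandictor for a random field whose law is known.

We show that this problem has no algorithmic solution. For stationary ergodic binary hidden Markov fields on $\mathbb Z^2$, and for every non-trivial bounded loss, the optimal loss cannot be computed, even from the local rule, all the marginals and the entropy rate. For Hamming and squared loss the limit of approximation is exactly $\epsilon_l$: every larger error is attained by some algorithm, and no smaller error is. For fully observed Markov fields, in contrast, the problem can be solved to any accuracy. The same construction shows that the excess loss bound $2\epsilon_l$ is sharp for all data-independent scans at once, and that changing a vanishing fraction of the pixels can move the optimal loss across essentially its whole range.

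*Index Terms*: Scandiction, Scandictability, Hidden Markov random field, Undecidability, Data-dependent scanning, Secret sharing.

## 1 Introduction

Suppose that the pixels of a random image are uncovered one at a time. At each step we choose a covered pixel, predict its value, and pay a loss when it is revealed. Both the choice and the prediction may depend on everything uncovered so far. Such a scheme is called a *scandictor*, and the smallest loss per pixel achievable on large arrays is the *scandictability* of the image source. The model comes from predictive image coding, where the encoder may choose its path. A similar freedom is studied in self-directed learning [7].

In [4], Lempel and Ziv proved that one fixed path, the Peano-Hilbert scan, is asymptotically optimal for finite-state compression. Memon, Neuhoff and Shende [5] compared common paths when the context is limited. The general problem was formulated by Merhav and Weissman in [3]. They solved it for fields that are autoregressive with maximum-entropy innovations, which include Gaussian fields under squared error.

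Cohen, Merhav and Weissman [1] then constructed a scandictor that asymptotically attains the scandictability of every stationary finite-alphabet field. They also proved that an affine function of the entropy gives the loss of any scan to within a constant $\epsilon_l$, so that no scan is worse than the best by more than $2\epsilon_l$. Under Hamming loss this bound is about $0.16$, while the example they give has a gap of $1/16$. Noisy arrays were treated in [2]. These results do not say what the best scan of a given field is, what it achieves, or how large the array must be before the universal scheme comes close to it. The last open problem of [1] is to determine the optimal scandictor when the law is known.

In Section 3, we settle this problem for Markov and hidden Markov fields. For Markov fields, a finite optimization gives the answer to any accuracy. For hidden Markov fields, the entropy rate can still be computed, and so can a nearly optimal predictor for any given scan. The scan itself is another matter. Theorem 4, the main result, turns any Turing machine into a finitely specified binary field. With one choice of parameters, the optimal error rate is about $0.20$ if the machine halts and about $0.36$ if it does not, while the entropy rate is the same in both cases. These are the smallest and the largest values that this entropy rate allows [6]. Thus the entropy estimate of [1] cannot be improved by any algorithm.

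In Section 4, we construct the fields. The image consists of cells, each of which is easy to predict in an order named by a short key. The keys are written in the image in encrypted form. They can be decrypted cheaply with the key of a larger block, which is encrypted in the same way, and so on. If one level is left unencrypted, a scandictor can work its way down from it. If none is, we prove that no scandictor can get started. Section 5 lists some remaining problems.

Several ingredients are borrowed. Forming a pad from a few secretly chosen pieces of a large random object is the idea of Maurer's cipher [11]. Secrets that survive partial exposure come from Ozarow and Wyner [12] and Canetti *et al.* [13]. Computation in hierarchical tilings is classical [8], and we use the simulation theorem of Durand, Romashchenko and Shen [14] and Aubrun and Sablik [15]. Uncomputability is known for other quantities, such as the capacity of channels with memory [10]. The closest result is that of Hochman and Meyerovitch [9], by which the entropy of a two-dimensional constraint cannot be computed from the constraint alone. That obstacle is absent here, since the marginals and the entropy rate are available.

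## 2 Problem Formulation

We follow the notation of [1], except that logarithms are to base 2. Observed fields are binary, $V_n=\{0,\dots,n-1\}^2$, $h$ is the binary entropy function, and $\bar H$ denotes entropy rate. A loss function is a map $l:\{0,1\}\times D\to[0,l_{max}]$, and $l_H$ is the Hamming loss.

**Definition 1** ([3]). A *scandictor* $(\Psi,F)$ for a finite set $B\subset\mathbb Z^2$ chooses, at each time $i=1,\dots,|B|$, an unvisited site $\Psi_i\in B$ and a prediction $F_i\in D$, as functions of the values seen earlier. Its cumulative loss is $L_{(\Psi,F)}(x_B)=\sum_i l(x_{\Psi_i},F_i)$. The scan is *data-independent* if the sites $\Psi_i$ do not depend on the values.

A randomized scandictor is a mixture of deterministic ones, so our lower bounds on expected loss cover it as well. For a field $X$ with law $Q$, put
$$U(l,Q_B)=\inf_{(\Psi,F)}\frac1{|B|}EL_{(\Psi,F)}(X_B).$$
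For stationary $Q$, the scandictability is $U(l,Q)=\lim_nU(l,Q_{V_n})=\inf_nU(l,Q_{V_n})$ [3, Theorem 1].

Let $\phi_l(\theta)=\inf_{d}[(1-\theta)l(0,d)+\theta l(1,d)]$ be the Bayes envelope. Let $\theta_i$ be the conditional probability that $X_{\Psi_i}=1$ given the earlier values. The best expected loss along $\Psi$ is $\sum_iE\phi_l(\theta_i)$. Divided by $|B|$, we call it the *loss of the scan*. By the chain rule, $\sum_iEh(\theta_i)=H(X_B)$ for every scan.

Subtracting $\inf_dl(x,d)$ from $l(x,\cdot)$ changes the losses of all scandictors equally. We therefore assume $\phi_l(0)=\phi_l(1)=0$. Write $\phi^*=\phi_l(1/2)$, and call $l$ *non-trivial* if $\phi^*>0$. Call it *regular* if, in addition, $\phi_l(\theta)=\phi_l(1-\theta)$ and $\phi_l\le\phi^*h$. Hamming and squared loss are regular.

We have $2\phi^*\min(\theta,1-\theta)\le\phi_l(\theta)\le l_{max}\min(\theta,1-\theta)$. Hence, if a scan has loss $e$ under $l_H$ and loss $e_l$ under $l$, then
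$$2\phi^*e\le e_l\le l_{max}\,e,\qquad\text{and}\qquad e_l\le\phi_l(e)\ \text{ for regular } l. \tag{1}$$
The last bound is Jensen's inequality.

The constant of [1, Section 4] is $\epsilon_l=\min_{\alpha,\beta}\max_\theta|\alpha h(\theta)+\beta-\phi_l(\theta)|$. For regular $l$,
$$2\epsilon_l=\max_\theta\,[\phi^*h(\theta)-\phi_l(\theta)]. \tag{2}$$
Indeed, taking $\alpha=\phi^*$ and the best $\beta$ gives "$\le$". Conversely, any $r=\alpha h+\beta-\phi_l$ satisfies $r(\theta)-h(\theta)r(1/2)-(1-h(\theta))r(0)=\phi^*h(\theta)-\phi_l(\theta)$, which gives "$\ge$". For Hamming loss the maximum is at $\theta=1/5$ and equals $\frac12\log\frac54\approx0.161$. For regular $l$, the bound of [1] thus says that every scan satisfies
$$\phi^*\frac{H(X_B)}{|B|}-2\epsilon_l\le e_l\le\phi^*\frac{H(X_B)}{|B|}. \tag{3}$$

### 2.1 Hidden Markov Fields

We call a field *Markov* if, given the outermost ring of sites of any square, the interior of the square is independent of the exterior.

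A *rule* consists of a finite alphabet $\Sigma$, lists of allowed horizontal and vertical pairs of symbols, and a map $f:\Sigma\to\{0,1\}$. If legal arrays in $\Sigma^{\mathbb Z^2}$ exist, then some stationary measures on them have maximal entropy rate. Every such measure is Markov, with uniform conditional distributions on the legal fillings of a finite set [16].

**Definition 2.** A rule *specifies* $Q$ if legal arrays exist and $f$, applied at each site, maps every measure of maximal entropy to $Q$. A *description* of $Q$ is a rule that specifies it, together with a program that computes the $Q$-probability of any finite pattern to any requested accuracy.

The algorithms discussed below receive a description as input.

## 3 Optimal Scandiction of a Known Field

### 3.1 What Can Be Computed

We start with the positive results. They are elementary, and they show where the difficulty lies.

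**Proposition 3.** *Let $X$ be stationary with law $Q$.*

*(a) If $X$ is Markov, then $0\le U(l,Q_{V_m})-U(l,Q)\le4l_{max}/m$.*

*(b) If $X=f(\tilde X)$ for a stationary Markov field $\tilde X$ over $\Sigma$, then $0\le H(X_{V_m})/m^2-\bar H\le4\log|\Sigma|/m$.*

*(c) In case (b), let $n=Km$ and divide $V_n$ into $m\times m$ tiles. Along any scan, the Bayes predictor computed from $Q_{V_m}$ and the values seen in the current tile is within $3l_{max}\sqrt{\log|\Sigma|/m}$ per site of the best predictor.*

*Proof.* (a) Let $G$ be the expected optimal cumulative loss on the interior of $V_m$ when its ring is known. Reading the ring first gives $m^2U(l,Q_{V_m})\le G+4ml_{max}$. Once the values outside the interior of a tile are fixed, any scandictor for $V_{Km}$ induces a scandictor for that interior. By the Markov property it loses at least $G$ there on average. Hence $U(l,Q)\ge G/m^2$.

(b) Given $\tilde X$ on all the rings, the tiles are independent, and each depends only on its own ring. Therefore $H(X_{V_n})\ge K^2\big(H(X_{V_m})-4m\log|\Sigma|\big)$. The other inequality is subadditivity.

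(c) By the last bound, the divergence of $Q_{V_n}$ from the product of its tile marginals is at most $4n^2\log|\Sigma|/m$. Expand this divergence along the scan. Using a probability $\theta'$ in place of $\theta$ costs at most $2l_{max}|\theta-\theta'|$, so the inequalities of Pinsker and Jensen give the claim. ∎

There are finitely many scans of $V_m$. For a Markov field, one may therefore find the best of them and repeat it in every tile, at an excess loss of at most $4l_{max}/m$.

### 3.2 A Negative Result for Hidden Markov Fields

Parts (b) and (c) suggest that part (a) should extend to hidden Markov fields. The following theorem shows that it does not.

**Theorem 4.** *Let $p\in(0,1/2)$ be rational and let $\delta>0$. There are stationary ergodic binary fields $Q^{(\tau)}$, $\tau\in\{1,2,\dots,\infty\}$, with the following properties.*

1. *They all have the same entropy rate $\bar H$, and $|\bar H-h(p)|\le\delta$.*
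2. *$U(l_H,Q^{(\tau)})\le p+\delta$ for every finite $\tau$.*
3. *$U(l_H,Q^{(\infty)})\ge\frac12h(p)-\delta$.*
4. *For every $\tau$ and $n$, every data-independent scan of $V_n$ has Hamming loss at least $\frac12h(p)-\delta$ under $Q^{(\tau)}$.*
5. *There are stationary couplings of $Q^{(\tau)}$ and $Q^{(\infty)}$ under which the probability of disagreement at a site tends to $0$ as $\tau\to\infty$.*
6. *There is an algorithm which, given a Turing machine $T$, outputs a description of $Q^{(\tau)}$, where $\tau$ is the halting time of $T$ on the empty input.*

In words, when $T$ halts some scan essentially meets Fano's lower bound $h^{-1}(\bar H)$. When it does not, every scan essentially meets the upper bound $\bar H/2$. By parts 2, 3 and 5, scandictability is also discontinuous in Ornstein's $\bar d$ distance, unlike the entropy rate. Before proving the theorem, we draw its main consequences.

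**Corollary 5.** *Consider stationary ergodic binary fields given by descriptions.*

*(a) If $l$ is non-trivial, no algorithm approximates $U(l,Q)$ within a constant factor.*

*(b) If $l$ is regular, an algorithm that approximates $U(l,Q)$ within $\pm\epsilon$ exists for every $\epsilon>\epsilon_l$, and for no $\epsilon<\epsilon_l$.*

*(c) If $l$ is regular and $\epsilon<2\epsilon_l$, no algorithm always outputs a size $n$ and a scandictor for $V_n$ whose expected loss per site is at most $U(l,Q)+\epsilon$.*

*Proof.* By (1), $U(l,Q^{(\infty)})\ge\phi^*(h(p)-2\delta)$, while $U(l,Q^{(\tau)})\le l_{max}(p+\delta)$ for finite $\tau$. Since $h(p)/p\to\infty$ as $p\to0$, the ratio of these bounds can be made arbitrarily large. An algorithm as in (a) would then decide the halting problem.

For regular $l$, the second bound improves to $\phi_l(p+\delta)$ when $p+\delta\le1/2$. By (2), the difference of the two bounds can be made arbitrarily close to $2\epsilon_l$. This proves the negative half of (b). For the positive half, (3) shows that $\phi^*\bar H-\epsilon_l$ is within $\epsilon_l$ of $U(l,Q)$, and $\bar H$ is computable by Proposition 3(b).

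In (c), the size $n$ would satisfy $0\le U(l,Q_{V_n})-U(l,Q)\le\epsilon$. We can compute $U(l,Q_{V_n})$ to any fixed accuracy, using a rational piecewise linear approximation of $\phi_l$. The estimate $U(l,Q_{V_n})-\epsilon/2$ would then contradict (b). ∎

In particular, although the universal scandictor of [1] converges on every stationary binary field, its rate of convergence cannot be bounded effectively from a description of the field. The same is true of any other universal scandictor.

**Corollary 6.** *Let $l$ be regular and $\epsilon<2\epsilon_l$. There is a stationary ergodic field, specified by a rule, on which every data-independent scan of every $V_n$ has loss greater than $U(l,Q)+\epsilon$.*

*Proof.* Take $Q^{(1)}$, and combine parts 2 and 4 of Theorem 4 with (1) and (2) as above. ∎

Thus the excess loss bound of [1] cannot be lowered, whether one uses the raster scan, the Peano-Hilbert scan, or the best fixed path for the field at hand.

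## 4 Construction and Analysis of the Fields

We choose a small $\gamma\in(0,p)$, then a large power of two $a\ge2^{12}$, and then a large integer $N$. None of these depends on $\tau$. For $t\ge1$, put
$$a_t=2^ta,\qquad b_t=a_t^4,\qquad d_t=a_t^3,\qquad c_t=a_t^2\log b_t.$$
Also put
$$c_0=\lceil6\log N\rceil,\qquad m_t=b_{t+1}c_t\ \ (t\ge0),\qquad q=\lfloor(h(p)-\gamma)N\rfloor,\qquad\eta=N^{-2}.$$

### 4.1 Cells

A cell carries a word $W=w(k,s,z)$. Its inputs are a *key* $k\in\{0,1\}^{c_0}$, a *secret* $s\in\{0,1\}^{2m_0}$ and a noise word $z$ from a finite set $\mathcal Z$. They are independent and uniform.

A *query* $(R,e,v)$ consists of a set $R$ of fewer than $q$ coordinates of $W$, values $e$ for them, and a coordinate $v\notin R$. It is *safe* for $k$ if, for every $s$ and both $x\in\{0,1\}$,
$$P(W_R=e,\,W_v=x\mid k,s)\ge\tfrac12(1-\eta)\,P(W_R=e\mid k,s).$$

**Lemma 7.** *For infinitely many perfect squares $N$, there are a set $\mathcal Z$ and a map $w$ with values in $\{0,1\}^{N+2m_0}$ such that:*

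*(a) $W$ determines $s$, the pair $(W,k)$ determines $z$, and $\big|\frac1N\log|\mathcal Z|-h(p)\big|\le2\gamma$.*

*(b) For each $k$, some scandictor makes at most $(p+2\gamma)N$ errors on $w(k,s,z)$ for all $s$ and $z$.*

*(c) Every query is safe for at least a fraction $1-\eta$ of the keys.*

The proof is a random coding argument, given in Appendix A.1.

A *cell* is a square of side $n_0=\sqrt N+3$. Its first two rows and first two columns are filled with ones. The word $W$ occupies fixed sites in the rest of the cell, called *live* sites. The remaining sites are zero.

### 4.2 Blocks

A *square of scale* $0$ is a cell. A square of scale $u\ge1$ consists of four squares of scale $u-1$, separated by one vertical and one horizontal corridor of width $\lambda_u=\lfloor N^{1/4}(3/2)^u\rfloor$. Its side is $n_u=2n_{u-1}+\lambda_u$. Hence $n_u/2^u$ increases to a limit $n_*\le n_0+3N^{1/4}$, and $N/n_*^2\to1$ as $N\to\infty$.

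Let $u_0=0$ and $u_t=u_{t-1}+2\log a_t$. A *block of level* $t$ is a square of scale $u_t$. For $t\ge1$ it contains $b_t$ blocks of level $t-1$, its *children*, which we number recursively by quarters. Every block $B$ of level $t$ has a key $k_B$ of $c_t$ bits and a secret $s_B$ of $2m_t$ bits. All keys, and the secrets and noise words of the cells, are independent and uniform. We call them the *inputs*. The secrets of larger blocks are computed from the inputs, as follows.

Fix a linear map $\Lambda_t:(\mathbb F_2^{m_{t-1}})^{b_t}\to\mathbb F_2^{2m_t}$ whose restriction to any $d_t$ of its $b_t$ arguments is onto. To obtain one, read as many bits as possible of the $j$th argument as a vector $y_j$ over $\mathbb F_{b_t}=\{\omega_1,\dots,\omega_{b_t}\}$. Output the first $2m_t$ bits of $\big(\sum_j\omega_j^iy_j\big)_{0\le i<d_t}$. This list has at least $d_tm_{t-1}/2\ge2m_t$ bits, because $64c_t\le a_t^3$. The required property is the invertibility of Vandermonde matrices.

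Let $B$ have level $t\ge1$. Denote the keys of its children by $k_j$ and their secrets by $(s_j',s_j'')$, with halves of $m_{t-1}=b_tc_{t-1}$ bits. Read $k_B$ as a list of $a_t^2$ indices of children, and let $S(k_B)$ be the set of indices that occur in it. Define
$$s_B=\Lambda_t(s_1'',\dots,s_{b_t}''),\qquad
\mathrm{header}(B)=\begin{cases}(k_1,\dots,k_{b_t})\oplus\displaystyle\bigoplus_{j\in S(k_B)}s_j', & t<\tau,\\[2mm] (k_1,\dots,k_{b_t}), & t\ge\tau.\end{cases} \tag{4}$$

The header is written at alternate sites of the top row of the central crossing of $B$. All other corridor sites are zero. Since $u_t\ge t^2$, the headers fit at all levels when $N$ is large. By Lemma 7(a) and (4), the secret of any block can be computed from its pixels without knowing any key.

### 4.3 The Stationary Fields

**Lemma 8.** *There is a stationary ergodic random layout of cells and corridors in $\mathbb Z^2$, determined by one sequence of column labels and one of row labels, with the following properties. For each $u$, the squares of scale $u$ are disjoint, and each is a quarter of a square of scale $u+1$. A given site is the lower left corner of such a square with probability $(2^un_*)^{-2}$.*

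The proof is in Appendix A.2. Let $Q^{(\tau)}$ be the law of the image obtained by filling this layout as in Sections 4.1 and 4.2. It is a stationary coding of the layout and an independent i.i.d. field, so it is stationary and ergodic.

The window $V_n$ lies in a square of scale $u$ with probability
$$\Big(\frac{n_u-n+1}{2^un_*}\Big)^2\longrightarrow1\qquad(u\to\infty), \tag{5}$$
and its position in that square is then uniform. Thus $Q^{(\tau)}_{V_n}$ is the limit of the law of a uniformly placed window in a block of level $t$, with an explicit error bound.

**Proposition 9.** *Let $N$ be large. From a Turing machine with halting time $\tau\le\infty$, one can compute a rule that specifies $Q^{(\tau)}$.*

The proof is in Appendix A.3.

### 4.4 Scandiction Without a Key

The next proposition is the main step. It has to cover scandictors that move freely among cells, sacrifice some cells to learn about others, and have unlimited computing power.

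**Proposition 10.** *Consider a block of any level $t\ge0$, containing $K$ cells. If $\tau=\infty$, the expected number of errors of every scandictor for this block is at least*
$$\tfrac12\,qK\,(1-3/N-2/a).$$
*For scandictors with a data-independent scan, this holds for every $\tau$.*

*Proof.* Let $\tau=\infty$ and fix a deterministic scandictor. We add a referee, who announces extra information. At the start, all headers are announced and all blocks, cells included, are *closed*. Visits to sites whose values are constant or already announced are ignored. Any other visit is to a live site $v$ of a closed cell $C$. Together with the pattern $(R,e)$ read so far in $C$, it forms a query. The referee then takes the following steps and announces their outcomes.

1. If the query is safe for $k_C$ and the value at $v$ is $x$, the referee uses a fresh coin to declare the visit *clean* with probability
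$$\frac{(1-\eta)/2}{P(W_v=x\mid W_R=e,\,k_C,\,s_C)},$$
and in that case announces $x$. If the query is unsafe, or the visit is not declared clean, then $C$ *breaks*. The cell is *retired* if it breaks or has had $q$ clean visits.
2. When a child of a block $B$ of level $t$ is retired, its index is added to an initially empty set $R_B$. The block $B$ *breaks* if $S(k_B)\subseteq R_B$. It is *retired* if it breaks or if $|R_B|=b_t-d_t$. This step is repeated upwards.
3. Every retired block becomes *open*, together with all its sub-blocks, and all its inputs are announced.

The announcements form the *history*, which determines the next site and the next prediction.

Condition on the history and on all keys and secrets. By step 1, a safe query yields a clean $0$ and a clean $1$ with probability $(1-\eta)/2$ each. One of these two outcomes is an error. Therefore
$$E[\text{errors}]\ge\tfrac12E[\text{clean visits}]. \tag{6}$$

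*The conditional law of the keys.* Fix a history. A key is *admissible* for a closed cell if all past queries in that cell are safe for it. A key $k$ is admissible for a larger closed block $B$ if $S(k)\not\subseteq R_B$. For any block $B$, let $E_B$ be the event that the inputs and coins belonging to $B$ agree with all that the history records about $B$ and its sub-blocks, including their headers. Here the queried sites are regarded as fixed. For the whole block, $E_B$ is exactly the event that this history occurs.

We claim the following for every closed $B$.

> Given $E_B$, the secret $s_B$ and the keys of all closed blocks in $B$, including $k_B$, are independent. The secret is uniform, and each key is uniform on its admissible values.

For a closed cell with $r$ past visits, $P(E_B\mid k,s)$ equals $((1-\eta)/2)^r$ if $k$ is admissible and $0$ otherwise. This proves the claim for cells.

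For a larger closed block $B$, first condition on the events $E_{B_j}$ of its children. The children remain independent of each other and of $k_B$. The open children are those in $R_B$, and their keys and secrets are known. By induction, the closed children have uniform secrets, independent of all keys.

Now fix all keys, with $k_B$ admissible. Some $j\in S(k_B)$ is closed, so the header in (4) is uniform. More than $d_t$ children are closed, so $s_B$ is uniform. The header and $s_B$ are independent, because they use different halves of the secrets. Hence the joint probability of the announced header and of any given value of $s_B$ depends neither on that value nor on the keys. The only other condition in $E_B$ is that $k_B$ be admissible. The claim follows.

*The probability of breaking.* At least a fraction $1-N\eta\ge1/2$ of the keys of a closed cell are admissible. By the claim and Lemma 7(c), a visit breaks the cell with conditional probability at most $2\eta+\eta$. There are at most $N$ such visits, so a given cell breaks with probability at most $3/N$.

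Next let $B$ be closed and of level $t\ge1$. Given the history, the event that the current visit retires its child $j$ is independent of $k_B$. Indeed, the probability of this event given all keys depends only on keys inside that child. Put $R'=R_B\cup\{j\}$, so that $|R'|\le b_t-d_t$. Conditionally on this event, $B$ breaks with probability
$$P\big(S(k)\subseteq R'\mid S(k)\not\subseteq R_B\big)\le P\big(S(k)\subseteq R'\big)\le(1-1/a_t)^{a_t^2}\le e^{-a_t},$$
where $k$ is uniform. At most $b_t$ children are retired. Hence $B$ breaks with probability at most $a_t^4e^{-a_t}\le1/a_t$.

*Counting clean visits.* At the end of the scan all cells are open. Consider a cell that did not break and had fewer than $q$ clean visits. It was never retired. Let $B$ be its smallest retired ancestor, of level $t$. The cell lies in a child of $B$ outside $R_B$. Either $B$ broke, or these children hold a fraction $d_t/b_t=1/a_t$ of the cells of $B$. The expected fraction of cells with fewer than $q$ clean visits is therefore at most
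$$\frac3N+\sum_{t\ge1}\frac2{a_t}=\frac3N+\frac2a.$$
Together with (6), this proves the first assertion.

Finally, let $\tau$ be arbitrary and let the scan be data-independent. Fix a cell $C$ and apply step 1 to it alone. Given $(k_C,s_C)$, its word is independent of all pixels outside $C$, so (6) holds for the errors made in $C$. The order within $C$ is fixed, so the number of clean visits depends only on $C$ and its coins. By the argument above for a single cell, its expectation is at least $q(1-3/N)$. Summing over the cells completes the proof. ∎

### 4.5 Proof of Theorem 4

*Part 1.* The pixels of a block of level $t$ are a function of its inputs. Conversely, the pixels and the key of the block determine all its inputs. One computes the secrets from the bottom up, then the keys from the top down by (4), and finally the noise words. The entropy of the block is thus within $c_t$ bits of the entropy of its inputs.

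The labels of the layout in $V_n$ have entropy $O(n)$. Given the layout, the blocks of level $t$ are i.i.d., and the fraction of the plane that they cover tends to one as $t\to\infty$. Hence
$$\bar H=\frac1{n_*^2}\Big(\log|\mathcal Z|+2m_0+\sum_{t\ge0}c_t4^{-u_t}\Big)$$
for every $\tau$. By Lemma 7(a), this is within $2\gamma+o(1)$ of $h(p)$ as $N\to\infty$.

*Part 2.* Suppose that the key of a block $B$ of level $t\ge1$ is known. The scandictor reads the header, reads the children in $S(k_B)$ in any order, and computes their secrets. By (4), it now knows the keys of all the children, and it treats the unread ones recursively. On reaching a cell with a known key, it applies Lemma 7(b). In a block of level $\tau<\infty$, this procedure can start directly from the header. The fraction of cells read without their keys is at most $\sum_ta_t^{-2}\le1/a$.

It remains to locate the blocks in $V_n$. The scandictor begins by reading the first $\lceil\sqrt n\rceil$ rows and columns. A row or column that passes through a cell contains two adjacent ones there. A row or column that meets no cell never contains two adjacent ones. So, with probability tending to one, the scandictor learns exactly which rows and columns meet cells. The corridors of width $\lambda_{u_\tau}$ then identify all complete blocks of level $\tau$ in $V_n$.

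Counting every site not handled by Lemma 7(b) as an error, we get
$$U(l_H,Q^{(\tau)})\le1-\frac N{n_*^2}\Big(1-\frac1a\Big)(1-p-2\gamma).$$
This is at most $p+\delta$ for small $\gamma$ and large $a$ and $N$.

*Parts 3 and 4.* Take any scandictor for $V_n$. Tile a block of level $t$ by translates of $V_n$ with a uniformly random offset. Apply the scandictor in each complete tile, and read the remaining sites in a fixed order. The resulting scan is data-independent if the original one is. By (5), its expected loss per site tends, as $t\to\infty$, to that of the original scandictor under $Q^{(\tau)}$. In both cases, Proposition 10 bounds this limit below by
$$\frac q{2n_*^2}\Big(1-\frac3N-\frac2a\Big).$$
This is at least $\frac12h(p)-\delta$ for small $\gamma$ and large $a$ and $N$.

*Part 5.* Use the same layout and inputs for $\tau$ and $\infty$. The two images agree in all blocks of level $\tau-1$. Now apply (5) with $n=1$.

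*Part 6.* Proposition 9 gives the rule. The law of a block of level $t$ can be computed after running $T$ for $t$ steps. By (5), this gives every marginal to any accuracy. ∎

### 4.6 Individual Images

In [1, Section 3.1], it was shown that one cannot compete with arbitrary scandictors on individual real-valued arrays. A single cell gives a binary counterpart, with the exact constant for sets of polynomial size. For a finite set $\mathcal F$ of scandictors for $B$, define
$$\mathrm{Reg}(\mathcal F)=\inf_{(\Psi,F)}\max_{x_B}\Big[EL_{(\Psi,F)}(x_B)-\min_{(\Psi',F')\in\mathcal F}L_{(\Psi',F')}(x_B)\Big],$$
where $(\Psi,F)$ may be randomized.

**Corollary 11.** *Let $l$ be regular. Then $\mathrm{Reg}(\mathcal F)\le2\epsilon_l|B|+\phi^*\log|\mathcal F|$ for every $\mathcal F$. For each $\epsilon<2\epsilon_l$, there are arbitrarily large squares $B$ and sets $\mathcal F$ with $|\mathcal F|\le2|B|^6$ and $\mathrm{Reg}(\mathcal F)\ge\epsilon|B|$.*

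*Proof.* By the minimax theorem, it suffices to prove the upper bound on average under each law of $X_B$. Let $I$ be the index of the best member of $\mathcal F$ on $X_B$. Applying (3) conditionally on $I$, the expected loss of that member is at least $\phi^*H(X_B\mid I)-2\epsilon_l|B|$. On the other hand, any scan achieves cumulative loss at most $\phi^*H(X_B)\le\phi^*\big(H(X_B\mid I)+\log|\mathcal F|\big)$.

For the lower bound, let $B$ be a cell. For each key, put in $\mathcal F$ the scan of Lemma 7(b), with its best predictor given that key. By (1), the expected minimum loss over $\mathcal F$ is at most $\phi_l(p+2\gamma)|B|$. By (1) and Proposition 10, every scandictor has expected loss at least $\phi^*q(1-3/N-2/a)$. Now choose $p$ near the maximizer in (2), with $\gamma$ small and $a$ and $N$ large. ∎

## 5 Conclusion

The optimal scandiction problem for a known law can be solved to any accuracy for Markov fields, and it is undecidable for hidden Markov fields. For regular losses, the two constants of [1] turn out to be exact limits. The constant $\epsilon_l$ is the threshold for approximating the scandictability by an algorithm. The constant $2\epsilon_l$ is the worst-case price of a data-independent scan, and also the worst-case regret per site against polynomially many scandictors.

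Our hidden fields have hard constraints and a rigid hierarchical layout. We do not know whether scandictability is computable for finite-range functions of i.i.d. fields, or for noisy observations of high-temperature Gibbs fields. For losses that are not regular, Corollary 5(a) applies, but the exact threshold of approximation remains open.

## A Appendixes

### A.1 Proof of Lemma 7

Choose $g$ such that $pg$ is an integer and $h_g=\frac1g\log\binom g{pg}\ge h(p)-\gamma$. Note that $h_g\le h(p)$. Let $N$ be the square of a large multiple of $g$, and put $\ell=g\lceil\gamma N/g\rceil$ and $\kappa=(1-h(p))\gamma/2$.

Let $\mathcal Z\subset\{0,1\}^N$ consist of the words whose first $\ell$ bits are arbitrary and whose remaining bits form consecutive groups of length $g$ and weight $pg$. Then
$$\log|\mathcal Z|=h_gN+(1-h_g)\ell,\qquad(1-h_g)\ell\ge2\kappa N. \tag{7}$$

A *code* consists of a permutation $\pi$ of $\{1,\dots,N\}$ and a binary function $G$ on the binary words of length less than $N$. It maps $z$ injectively to the word $y$ given by
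$$y_{\pi(i)}=z_i\oplus G(z_1,\dots,z_{i-1}).$$
Let $Y$ be the image of a uniform element of $\mathcal Z$. For a pattern $(R,e)$ with $|R|\le q$, put $\Gamma=2^{|R|}P(Y_R=e)$. Call the pattern *balanced* for the code if $|\Gamma-1|\le N^{-3}$.

Fix a pattern and draw the code uniformly. Let $\rho_j=|R\cap\{\pi(1),\dots,\pi(j)\}|$. We have $|R|\le h_gN$. By Hoeffding's inequality for sampling without replacement [17], $\rho_j\le h_gj+\kappa N$ for all $j$, except with probability $Ne^{-2\kappa^2N}$. Fix such a $\pi$ and average over $G$. Each codeword is uniform, so $E\Gamma=1$.

Suppose that two noise words have a longest common prefix of length $j<N$. Their codewords agree at $\pi(1),\dots,\pi(j)$, differ at $\pi(j+1)$, and are independent afterwards. Let $M$ be the length of the longest common prefix of two independent uniform elements of $\mathcal Z$. Then
$$E\Gamma^2=\sum_{j=0}^NP(M=j)\,2^{\rho_j}\,\mathbf 1\{j=N\text{ or }\pi(j+1)\notin R\}.$$

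For $j<\ell$, the nonzero terms equal $2^{-(j-\rho_j)-1}$, with distinct values of $j-\rho_j\ge0$. Their sum is at most $1$. For $j\ge\ell$, we have $P(M\ge j)\le2^{-\ell-h_g(j-\ell-g)}$, so by (7) each term is at most $2^{g-\kappa N}$. Hence $\operatorname{Var}\Gamma\le N2^{g-\kappa N}$. By Chebyshev's inequality, the pattern is unbalanced with probability exponentially small in $N$, uniformly over patterns.

Now draw $2^{c_0}\ge N^6$ codes independently, one for each key. For large $N$, Hoeffding's inequality shows that a given pattern is unbalanced for more than a fraction $\eta/2$ of the keys with probability at most $e^{-N^2/8}$. There are at most $3^N$ patterns, so we can fix codes for which this happens for no pattern.

Next, draw a uniformly random function $\psi:\{0,1\}^N\to\{0,1\}^{2m_0}$. By (7), a pattern that is balanced for a code is matched by at least $2^{2\kappa N-1}$ of its codewords. The number $2^{2m_0}$ is polynomial in $N$. By Hoeffding's inequality, a given value of $\psi$ is taken on a fraction $2^{-2m_0}(1\pm N^{-3})$ of these codewords, except with doubly exponentially small probability. By the union bound, we can fix $\psi$ so that this holds for all keys, balanced patterns and values.

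Define $w(k,s,z)=(y,\,s\oplus\psi(y))$, where $y$ is the image of $z$ under the code of $k$. Part (a) follows from this definition and (7).

For (b), visit $\pi(1),\dots,\pi(N)$ and predict $G(z_1,\dots,z_{i-1})$ at step $i$. This prediction is known from the earlier values. The number of errors is the weight of $z$. Including the last $2m_0$ coordinates, there are at most $\ell+pN+2m_0\le(p+2\gamma)N$ errors.

For (c), consider the two patterns obtained from a query by giving $v$ a value. For all but a fraction $\eta$ of the keys, both have balanced restrictions to the first $N$ coordinates. For such a key and any $s$, each of the two has probability between $2^{-|R|-1}(1-N^{-3})^2$ and $2^{-|R|-1}(1+N^{-3})^2$. Each value at $v$ then has conditional probability at least $\frac12(1-4N^{-3})\ge\frac12(1-\eta)$. ∎

### A.2 Proof of Lemma 8

Let $A_0^-=A_0^+$ be a word of $n_0$ distinct *cell letters*. For $u\ge1$ and a *flag* $\sigma\in\{-,+\}$, let $C_u^\sigma$ be a word of $\lambda_u$ *corridor letters*. It lists $a$, $c_0$ and $u$ in unary, is padded with blanks, and has $\sigma$ attached to every letter. Define
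$$A_u^\sigma=A_{u-1}^-\,C_u^\sigma\,A_{u-1}^+.$$
This word has length $n_u$. Its flag records whether it is the first or the second half of the next larger word.

Let $\Xi$ be the set of two-sided sequences all of whose finite subwords occur in some $A_u^\sigma$. Call $\xi\in\Xi$ *proper* if it has cell letters arbitrarily far out on both sides. The corridor lengths are distinct. Hence, in a proper sequence, the copies of $A_u^\pm$ are disjoint and pair up into copies of $A_{u+1}^\pm$, and every position lies in such a copy for all large $u$.

Take a stationary measure on the proper sequences, and let $r_u$ be the probability that a copy of $A_u^\pm$ starts at the origin. Then $r_u=2r_{u+1}$ and $r_un_u\to1$, so $r_u=(2^un_*)^{-1}$. The two flags are equally frequent. The probability of any finite word is therefore the limit of its average frequency in $A_u^-$ and $A_u^+$. So there is at most one such measure.

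One exists. Take a weak limit of the words $A_v^-$ seen from a uniform position. In the limit, the origin lies in a copy of $A_u^\pm$ with probability $n_u/(2^un_*)\to1$. Thus the sequence almost surely contains a cell letter, and it is proper by recurrence. Call this measure $\mu$.

Label the site $(i,j)$ by $(\xi_i,\xi_j')$, where $\xi$ and $\xi'$ are independent with law $\mu$. The squares of scale $u$ are the products of a copy of $A_u^\pm$ in $\xi$ with one in $\xi'$. They have the stated properties.

Under any $\mathbb Z^2$-stationary law on pairs of proper sequences, the conditional law of $\xi$ given $\xi'$ is stationary, and so equals $\mu$. Hence $\mu\times\mu$ is the only such law. In particular, it is ergodic. ∎

### A.3 Proof of Proposition 9

We use the following theorem of [14] and [15].

> Let $\Xi$ be a set of two-sided sequences over a finite alphabet, defined by a recursively enumerable list of forbidden words. Then the set of arrays $(\xi_i)_{(i,j)\in\mathbb Z^2}$, $\xi\in\Xi$, is the letter-by-letter image of a set of two-dimensional arrays defined by finitely many local constraints.

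It applies to the set $\Xi$ of Appendix A.2. Indeed, for each $j$, the set of subwords of $A_u^\pm$ of length $j$ stops changing once $u$ exceeds a computable bound. Note that $\Xi$ does not depend on $T$.

We impose constraints of bounded range on five layers. Using large patterns as symbols then converts them into constraints on adjacent pairs, without changing entropies.

**Layer 1: the layout.** Two applications of the theorem, one of them transposed, supply the labels $(\xi_i,\xi_j')$.

**Layer 2: free symbols.** Every site holds an arbitrary bit. The lower left corner of each cell also holds an arbitrary triple $(k,s,z)$ and an arbitrary dummy symbol from $\{1,\dots,J\}$. The number $J$ is chosen below.

**Layer 3: crossings.** A *crossing* is a maximal rectangle in which both labels are corridor letters. A site of a crossing is marked exactly when it is the lower left corner, or its lower left neighbor is a marked site of the crossing. The marked sites form the *diagonal*.

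Each crossing carries a type, constant over the crossing and checked at the end of the diagonal. The type is *square* if the diagonal ends at the upper right corner, *wide* if it ends elsewhere on the top row, and *tall* otherwise. Since the widths $\lambda_u$ are strictly increasing, the square crossings are exactly the centers of the squares of positive scale.

**Layer 4: computation.** For $u_t\le u<u_{t+1}$, the *message* of a square of scale $u$ is the list of the keys and secrets of its blocks of level $t$. The rows of a square crossing hold successive configurations of a deterministic one-tape machine with several tracks. The machine starts at the lower left corner and idles after halting. Its initial tape contains the column labels, the messages of the four quarters, and the free bits of the bottom row.

The machine reads $a$, $c_0$ and $u$ from the labels. If $u$ is not one of the numbers $u_t$, it concatenates the four messages. If $u=u_t$, it takes the first $c_t$ free bits as $k_B$, simulates $T$ for $t$ steps to decide whether $t\ge\tau$, and evaluates (4). It leaves the new message on one track. Another track holds the header, if there is one, at alternate positions, and zeros elsewhere.

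We build $T$ into the states and the tape alphabet. For $u_{t-1}<u\le u_t$, the running time is then bounded by a polynomial in $u$, $a_t$ and $c_0$ that does not depend on $T$. Since $t\le\sqrt u+1$, it is at most $(a\log N)^C2^{C\sqrt u}$ for an absolute constant $C$. For large $N$, this is less than $\lambda_u$ for all $u\ge1$. So every computation fits in its crossing.

**Layer 5: wires.** At scale 1, a constraint of bounded range copies the four messages from the adjacent cells. The message of a square of scale $u\ge1$ reaches the next scale in three stages.

- It is copied from the top row of its crossing down to the diagonal.
- It is then copied along the rows, to the right if the column flag is $-$ and to the left otherwise, as far as the diagonal of the first wide crossing. This crossing lies in the central vertical corridor of the enclosing square of scale $u+1$.
- It is then copied along the columns, upwards if the row flag is $-$ and downwards otherwise, as far as the bottom row of the first square crossing. This crossing is the center of the enclosing square.

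Each stage and each pair of flags has its own track. Within the relevant corridor or crossing, a track repeats the symbol of its upstream neighbor. The exceptions are that it takes up a non-blank symbol handed to it, and that it is reset to blank just after an end point of its stage. Elsewhere it is blank. These constraints are local. They deliver the $i$th symbol of each of the four messages to the $i$th column of the enclosing square's central crossing.

Finally, each site holds an output bit, and $f$ reads this bit. In a cell, a constraint of bounded range makes the output the pattern of Section 4.1, with the word $w(k,s,z)$. On the top row of a square crossing, the output is the header track. Elsewhere it is zero.Suppose that $\xi$ and $\xi'$ are proper. Then all crossings are finite, and every corridor track is reset infinitely often in both directions. By induction on the scale, each choice of layer 2 extends to exactly one legal array. If the labels have law $\mu\times\mu$, and the symbols of layer 2 are independent and uniform given layer 1, then the output has law $Q^{(\tau)}$.

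It remains to show that every measure of maximal entropy is of this kind. Its ergodic components also have maximal entropy, so let $\nu$ be an ergodic one.

If $\nu$ has no cells, its entropy rate is at most $\log|\Sigma_0|$. Here $\Sigma_0$ is the alphabet of the sites that are not cell corners, which does not depend on $J$. On the other hand, we may lift $\mu\times\mu$ to a stationary measure on layer 1 and fill layer 2 uniformly. This gives entropy rate at least $n_*^{-2}\log J$. Choose $J$ so that this exceeds $\log|\Sigma_0|$. Then cells have positive density under $\nu$, so both label sequences are almost surely proper. By Appendix A.2, their law is $\mu\times\mu$.

The entropy rate of $\nu$ is now that of layer 1 plus the conditional entropy rate of layer 2 given layer 1. The latter is the infimum over $n$ of the normalized conditional entropies on $V_n$. It attains its largest possible value exactly when layer 2 is conditionally uniform on every $V_n$. Resampling layer 2 attains this value without changing layer 1, so maximality forces $\nu$ to attain it. Hence $f$ maps $\nu$ to $Q^{(\tau)}$. All the constraints, and the number $J$, are computable from $T$. ∎
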